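\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\rvA}{\mathsf{A}}
\newcommand{\rvB}{\mathsf{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Indic}[1]{\mathbf{1}\{#1\}}
\newcommand{\Mepsilon}{\left((M_i)_{i=1}^m,(\epsilon_i)_{i=1}^m\right)}

\title{Unequal Message Protection: A Short Proof of the Fixed Error Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fixed error theorem of Shkel, Tan and Draper for
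unequal message protection (UMP) codes over a discrete memoryless channel. The
number of message classes is arbitrary, and the remainders are those of the
original theorem: a constant for achievability and $\frac12\log n$ plus a
constant for the converse. The only results quoted are the Berry--Esseen theorem
and the textbook conditions for achieving capacity. The existing converse mixes
product distributions over a net and over all input types, and it needs the
quadratic decay of mutual information. We use one product distribution for each
output letter, and check a single inequality at the vertices of finitely many
polytopes. For symmetric singular channels we determine the attainable class
sizes up to a constant factor. This proves the constant converse remainder
asserted for these channels when the error probabilities take finitely many
values, and shows that it can fail otherwise.
\end{abstract}

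\section{Introduction}

We consider communication over a noisy channel when the messages fall into $m$
classes and each class comes with its own tolerated probability of error. The
classes compete for one output space, and we ask how large they can be
simultaneously. Let $W$ be a channel between finite sets $\rvA$ and $\rvB$, and
write $W_x=W(\cdot|x)$.

\begin{definition}[UMP code \cite{STD}]
An $\Mepsilon$-UMP code consists of disjoint message classes $\calM_i$ of sizes
$M_i\ge0$, a codeword $x_w\in\rvA$ for each message $w$, and pairwise disjoint
decoding sets $D_w\subseteq\rvB$, such that
\begin{equation}\label{eq:code}
\sum_{w\in\calM_i}W_{x_w}(D_w)\ge M_i(1-\epsilon_i),\qquad 1\le i\le m.
\end{equation}
It is a \emph{maximum error} code if $W_{x_w}(D_w)\ge1-\epsilon_i$ for every $i$
and every $w\in\calM_i$.
\end{definition}

Outputs in no decoding set may be decoded arbitrarily. Our achievability results
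give maximum error codes, while our converses assume only \eqref{eq:code}.

After fixing notation, we describe earlier proofs and our simplification in
Section~\ref{sec:overview}. Section~\ref{sec:finite} proves two one-shot bounds,
Section~\ref{sec:asymptotic} states the asymptotic theorems, and
Section~\ref{sec:conclusion} concludes. The main theorem is proved in
Appendices~\ref{app:utility} and~\ref{app:main}. Singular channels are treated
in Appendix~\ref{app:singular}.

\subsection{Additional Definitions and Notation}

Outside Section~\ref{sec:finite}, $W$ is a discrete memoryless channel (DMC) with
finite alphabets $\calA$ and $\calB$, every output is reachable, and codes are
for $W^n$. Logarithms are natural. The standard normal distribution function is
$\Phi$, and $Q=1-\Phi$.

We fix $\eta\in(0,\frac12]$ and assume that all error probabilities lie in
$[\eta,1-\eta]$. The constants $c,K,K_1,\dots$ and the meaning of ``large $n$''
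depend only on $W$ and $\eta$. As in \cite{STD}, $m_n$ is the number of classes
at block length $n$, and $\calL$ is the set of arrays $\Lambda$ whose $n$th row
is a probability vector on $\{1,\dots,m_n\}$.

\subsection{Information Theoretic Quantities}

Let $C$ be the capacity and $\Pi$ the set of input distributions achieving it.
By \cite[Theorem 4.5.1 and its corollaries]{Gallager} there is a strictly
positive distribution $q$ on $\calB$ with the following properties:
$D(W_x\|q)\le C$ for all $x$, and every $P\in\Pi$ has output distribution $PW=q$
and satisfies $D(W_x\|q)=C$ on its support. Define
\begin{equation}
\imath(x;y)=\log\frac{W(y|x)}{q(y)},\qquad
g(x)=C-D(W_x\|q)\ge0,\qquad
v(x)=\operatorname{Var}_{Y\sim W_x}\imath(x;Y).
\end{equation}
We extend $\imath$ additively to strings and write $g(P)$, $v(P)$ for averages
under $P$. For $P\in\Pi$, $v(P)$ is the conditional information variance
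$V(P,W)$. Let $V_{\min}$ and $V_{\max}$ be its extreme values on $\Pi$. Put
$V_\epsilon=V_{\min}$ for $\epsilon<\frac12$ and $V_\epsilon=V_{\max}$
otherwise. The normal approximation to the size of a code is
\begin{equation}
N_n(\epsilon)=\exp\left\{nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)\right\}
=\exp\left\{nC-\sqrt{nV_\epsilon}\,Q^{-1}(\epsilon)\right\}.
\end{equation}

The channel is \emph{singular} if the nonzero entries in each column
$W(y|\cdot)$ are equal \cite{AW}. It is \emph{symmetric} if $\calB$ splits into
blocks such that, within each block, the rows are permutations of one another
and so are the columns. In that case the uniform input belongs to $\Pi$
\cite[Theorem 4.5.2]{Gallager}.

\section{Problem Overview}\label{sec:overview}

\subsection{Prior Work}

For one class, Strassen \cite{Strassen} showed that the largest code has
logarithmic size $\log N_n(\epsilon)+O(\log n)$. Polyanskiy, Poor and Verd\'u
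\cite{PPV} bounded the remainder below by a constant. Tomamichel and Tan
\cite{TT} bounded it above by $\frac12\log n+O(1)$, and Altu\u{g} and Wagner
\cite{AW} by a constant for symmetric singular channels. Wang, Ingber and Kochman
\cite{WIK} found no loss in the first two terms with polynomially many classes.
Shkel, Tan and Draper allowed any number of classes and identified the loss as
$\log(1/\Lambda_{n,i})$ with $\Lambda\in\calL$. Their result
\cite[Theorem 19]{STD} is the subject of this paper.

The hard part is the converse, for which \cite{STD} imports the analysis of
\cite{TT}. That analysis extends a construction of Hayashi \cite{Hayashi}. It
mixes product distributions indexed by all input types with others indexed by an
$n^{-1/2}$-net of the output simplex, the latter carrying Gaussian weights. Types
near $\Pi$ and far from $\Pi$ are handled separately. Near $\Pi$ one needs
continuity estimates and the fact that mutual information falls off at least
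quadratically with the distance to $\Pi$. This fact is delicate: Cao and
Tomamichel \cite{CT} found and closed gaps in its proofs in
\cite{Strassen,PPV}. Moulin \cite{Moulin} and Yavas, Kostina and Effros
\cite{YKE} obtain finer expansions for one class through a saddlepoint analysis
over perturbed input and output distributions.

\subsection{Main Results}

We express the tradeoff through the sum
\begin{equation}
\Sigma=\sum_{i=1}^m\frac{M_i}{N_n(\epsilon_i)}.
\end{equation}
Theorem~\ref{thm:main} says that a code exists when $\Sigma\le c$, and that every
code has $\Sigma\le K\sqrt n$. Normalizing the summands gives the array
$\Lambda$.

The new step is the choice of output distribution in the converse:
\begin{equation}\label{eq:R}
R=\frac1{|\calB|}\sum_{u\in\calB}\big((1-s)q+s\delta_u\big)^{n},
\qquad s=\frac a{\sqrt n},
\end{equation}
where $\delta_u$ is the point mass at $u$ and $a$ is a large constant. A codeword
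whose type lies outside $\Pi$ may have a more favorable variance than
$V_\epsilon$. However, such a codeword either uses letters with $g>0$ or produces
some output letter $u$ more often than $q$ does. In both cases its mean
log-likelihood ratio against a suitable component of \eqref{eq:R} drops. The drop
is piecewise linear in the type and the variance is linear. Comparing the two
therefore reduces to finitely many vertices, and one computation covers all
types. No net, type counting, neighborhood of $\Pi$ or quadratic decay is needed.

The other ingredients are known, and we prove them in the form we use.
Lemma~\ref{lem:ach} is Feinstein's greedy construction \cite{Feinstein}.
Lemma~\ref{lem:conv} is a Verd\'u--Han type bound \cite{VH,TT}, with one output
distribution shared by all classes as in \cite{STD}. The estimate \eqref{eq:exp}
and the removal of codewords of small variance come from \cite{PPV}; the integral
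proof of \eqref{eq:exp} is as in \cite{AW}. Perturbations of $q$ of order
$n^{-1/2}$ already occur in \cite{TT,Moulin}. Lemma~\ref{lem:vertex} is an
elementary case of Hoffman's error bound \cite{Hoffman}, used in the manner of an
exact penalty. The converse in Theorem~\ref{thm:singular} is the argument of
\cite{AW}, applied to a union of classes.

\section{Finite Block Length Bounds}\label{sec:finite}

Here $W$ is a channel from $\rvA$ to $\rvB$, used once.

\subsection{Achievability Bound}

\begin{lemma}[Greedy Construction]\label{lem:ach}
Let $P_1,\dots,P_m$ be input distributions with a common output distribution $q$,
and let $T_i(x)\subseteq\rvB$ be given for all $i$ and $x$. Suppose that for each
$i$, with $(X,Y)\sim P_i\times W$,
\begin{equation}\label{eq:greedy}
\bbP[Y\notin T_i(X)]+q(U)\le\epsilon_i
\end{equation}
whenever $U$ is a union formed from at most $M_j$ of the sets $T_j(x)$ for each
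$j\le i$. Then a maximum error $\Mepsilon$-UMP code exists.
\end{lemma}

\begin{proof}
Choose the codewords one at a time, class by class. Suppose the next message is
in class $i$, and let $U$ be the union of the sets $T_j(x_w)$ of the messages
already placed. Since $Y\sim q$, \eqref{eq:greedy} gives
$\bbP[Y\in T_i(X)\setminus U]\ge1-\epsilon_i$. Hence some $x$ has
$W_x(T_i(x)\setminus U)\ge1-\epsilon_i$. Use this $x$ as the codeword and
$T_i(x)\setminus U$ as its decoding set.
\end{proof}

\subsection{Converse Bound}

\begin{lemma}[Shared Output Distribution]\label{lem:conv}
Let $R$ be a distribution on $\rvB$, and let $\delta,t_1,\dots,t_m>0$ satisfy
\begin{equation}
W_x\{y:W(y|x)\le t_iR(y)\}\ge\epsilon_i+\delta\qquad\text{for all $x$ and $i$}.
\end{equation}
Then every $\Mepsilon$-UMP code has $\sum_iM_i/t_i\le1/\delta$.
\end{lemma}

\begin{proof}
For $w\in\calM_i$, split $D_w$ according to whether $W(y|x_w)\le t_iR(y)$. This
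gives $W_{x_w}(D_w)\le1-\epsilon_i-\delta+t_iR(D_w)$. Summing over the class and
using \eqref{eq:code}, we get $\delta M_i/t_i\le\sum_{w\in\calM_i}R(D_w)$. Now
sum over $i$; the decoding sets are disjoint.
\end{proof}

\section{Asymptotic Theorems}\label{sec:asymptotic}

\begin{theorem}[Fixed Error Tradeoff]\label{thm:main}
Let $V_{\min}>0$. There are $c,K>0$ such that, for all $n$, all $m$ and all
$\epsilon_1,\dots,\epsilon_m\in[\eta,1-\eta]$:
\begin{itemize}
\item if $\sum_iM_i/N_n(\epsilon_i)\le c$, then a maximum error $\Mepsilon$-UMP
code exists;
\item every $\Mepsilon$-UMP code satisfies $\sum_iM_i/N_n(\epsilon_i)\le K\sqrt n$.
\end{itemize}
\end{theorem}

Achievability comes from Lemma~\ref{lem:ach} with threshold sets, and the
converse from Lemma~\ref{lem:conv} with the distribution \eqref{eq:R}. The proof
is in Appendix~\ref{app:main}. In the parametrization of
\cite[Theorem 19]{STD} the result reads as follows.

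\begin{corollary}[Parametrization by $\calL$]\label{cor:main}
Let $V_{\min}>0$, let $m_n$ be arbitrary, and let $\epsilon_i\in[\eta,1-\eta]$.
There is a constant $K$ such that, for every $\Lambda\in\calL$, some sequence of
maximum error UMP codes satisfies
\begin{equation}\label{eq:lower}
\log M_{n,i}\ge nC-\sqrt{nV_{\epsilon_i}}\,Q^{-1}(\epsilon_i)-K
-\log\frac1{\Lambda_{n,i}}.
\end{equation}
This holds for every class whose right side is nonnegative, and for all classes
if $m_n\le e^{-K}N_n(\eta)$. Conversely, for every sequence of UMP codes there is
a $\Lambda\in\calL$ such that, for all $n$ and $i\le m_n$,
\begin{equation}\label{eq:upper}
\log M_{n,i}\le nC-\sqrt{nV_{\epsilon_i}}\,Q^{-1}(\epsilon_i)+\frac12\log n+K
-\log\frac1{\Lambda_{n,i}}.
\end{equation}
\end{corollary}

\begin{proof}
Take $K$ with $2e^{-K}\le c$ and put $L_i=e^{-K}\Lambda_{n,i}N_n(\epsilon_i)$.
The sizes $\lfloor2L_i\rfloor$ have $\Sigma\le c$, and
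$\lfloor2L_i\rfloor\ge L_i$ when $L_i\ge1$. If $m_n\le e^{-K}N_n(\eta)$, the sizes
$\lceil L_i\rceil$ also have $\Sigma\le c$. For the converse take
$\Lambda_{n,i}=M_{n,i}/(N_n(\epsilon_i)\Sigma)$, or any row if $\Sigma=0$, and
enlarge $K$ if necessary.
\end{proof}

\begin{remark}
The proviso after \eqref{eq:lower} is integer rounding, which is not spelled out
in \cite{STD}. A negative right side asks for a fraction of a message. Such
fractions cannot always be rounded up, because $m_n$ is unrestricted and at most
$|\calB|^n$ classes can be nonempty.
\end{remark}

The theorem in \cite{STD} ends with a clause on symmetric singular channels. We
obtain what is true of it from the following characterization.

\begin{theorem}[Symmetric Singular Channels]\label{thm:singular}
Let $W$ be symmetric and singular with $V_{\min}>0$. There are $c,K>0$ such that,
for all $n$, all $m$ and all $\epsilon_1,\dots,\epsilon_m\in[\eta,1-\eta]$:
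\begin{itemize}
\item if $\sum_{j:\epsilon_j\le\epsilon_i}M_j\le cN_n(\epsilon_i)$ for all $i$,
then a maximum error $\Mepsilon$-UMP code exists;
\item every $\Mepsilon$-UMP code satisfies
$\sum_{j:\epsilon_j\le\epsilon_i}M_j\le KN_n(\epsilon_i)$ for all $i$.
\end{itemize}
\end{theorem}

See Appendix~\ref{app:singular} for the proof.

\begin{corollary}[Remainders for Symmetric Singular Channels]\label{cor:singular}
Let $W$ be as in Theorem~\ref{thm:singular}.
\begin{enumerate}
\item If \eqref{eq:lower} is attainable for every $\Lambda$ with $-K$ replaced by
a remainder $\theta_i(n)$, then $\theta_i(n)$ is bounded above by a constant.
\item If $\epsilon_1,\dots,\epsilon_{m_n}$ take at most $k$ distinct values, then
\eqref{eq:upper} holds with $\log k$ in place of $\frac12\log n$.
\item There are a sequence $(\epsilon_i)$ in $[\frac12,\Phi(1)]$, numbers
$m_n\le\sqrt n$ and UMP codes for which no $\Lambda\in\calL$ satisfies
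\eqref{eq:upper} with a remainder, common to all classes, smaller than
$\frac12\log n-O(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1), take $\Lambda_{n,i}=1$ and use $M_{n,i}\le KN_n(\epsilon_i)$. For 2), the
classes sharing one error probability contribute at most $K$ to $\Sigma$, so
$\Sigma\le kK$.

For 3), note that $V_{\min}=V_{\max}=:V$ (Appendix~\ref{app:singular}). List the
dyadic rationals in $[0,1)$ by increasing denominator as $z_1,z_2,\dots$, and put
$\epsilon_i=\Phi(z_i)$. Let $m_n$ be the largest power of two not exceeding
$\sqrt n$. Then $z_1,\dots,z_{m_n}$ are the multiples of $1/m_n$ in $[0,1)$. Hence
the numbers $N_n(\epsilon_i)$, once sorted, have successive ratios at least
$e^{\sqrt V}$. With $c'=c(1-e^{-\sqrt V})$, the sizes
$M_{n,i}=\lfloor c'N_n(\epsilon_i)\rfloor$ are attainable by
Theorem~\ref{thm:singular} and a geometric sum. For large $n$ they give
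$\Sigma\ge c'm_n/2\ge c'\sqrt n/4$. On the other hand, if
$M_{n,i}\le e^{\theta}\Lambda_{n,i}N_n(\epsilon_i)$ for all $i$, then summing
gives $\Sigma\le e^\theta$.
\end{proof}

\begin{remark}
As printed, the clause in \cite[Theorem 19]{STD} bounds the \emph{achievability}
remainder by a constant. This is item 1). The overview and the proof in
\cite{STD} treat the clause as a bound on the \emph{converse} remainder, by a
constant depending only on $W$, $\inf_i\epsilon_i$ and $\sup_i\epsilon_i$. Item 3)
shows that this reading is false, already for the binary erasure channel, and
item 2) is a correct replacement. The obstacle is that the argument of \cite{AW}
is tuned to a single $\epsilon$, so classes with different error probabilities
cannot share it.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

The distribution \eqref{eq:R} has $|\calB|$ components and depends on the error
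probabilities only through $\eta$. This is why one choice serves any number of
classes. With $m=1$, the same argument is a short proof of the bound of
\cite{TT} for channels with $V_{\min}>0$. We have not optimized the constants,
and we have not treated the separate moderate deviations theorem of \cite{STD}.

\appendices

\section{Utility Theorems}\label{app:utility}

Let $S$ be a sum of $n$ independent random variables, each within $b>0$ of its
mean. Let $\mu$ and $\sigma^2$ be the mean and variance of $S$, and put
$\beta=6b$. The third absolute central moments sum to at most $b\sigma^2$. Thus
for $\sigma>0$ the Berry--Esseen theorem
\cite[Section XVI.5, Theorem 2]{Feller} gives
\begin{equation}\label{eq:BE}
\big|\bbP[S\le\mu+\sigma t]-\Phi(t)\big|\le\beta/\sigma
\qquad\text{for all real $t$}.
\end{equation}

\begin{lemma}[Normal Approximation]\label{lem:normal}
There is a constant $K_1$, depending only on $b$ and $\eta$, such that for
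$n\ge4/\eta^2$, $\epsilon\in[\eta,1-\eta]$ and $z=\Phi^{-1}(\epsilon)$,
\begin{align}
\bbP[S\le\mu+\sigma z+K_1]&\ge\epsilon+n^{-1/2},\label{eq:up}\\
\bbP[S<\mu+\sigma z-K_1]&\le\epsilon-n^{-1/2}.\label{eq:down}
\end{align}
If $\sigma>0$, then also
\begin{equation}\label{eq:exp}
\bbE\,e^{-|S-\gamma|}\le K_1/\sigma\qquad\text{for all real $\gamma$}.
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma\ge4\beta/\eta$, put $t=\Phi^{-1}(\epsilon+2\beta/\sigma)$. By
\eqref{eq:BE} and $\sigma\le b\sqrt n$, we have
$\bbP[S\le\mu+\sigma t]\ge\epsilon+\beta/\sigma\ge\epsilon+n^{-1/2}$. Moreover
$\sigma(t-z)$ is bounded, because $\Phi^{-1}$ is Lipschitz on $[\eta,1-\eta/2]$.

If $\sigma<4\beta/\eta$, put $t=\sqrt{2/\eta}$. Chebyshev's inequality gives
$\bbP[S\le\mu+\sigma t]\ge1-\eta/2\ge\epsilon+n^{-1/2}$, and again $\sigma(t-z)$
is bounded. This proves \eqref{eq:up}. Applying it to $-S$ and $1-\epsilon$ gives
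\eqref{eq:down}. Finally, by \eqref{eq:BE},
\[
\bbE\,e^{-|S-\gamma|}=\int_0^\infty e^{-t}\,\bbP[|S-\gamma|<t]\,dt
\le\int_0^\infty e^{-t}\,\frac{t+2\beta}{\sigma}\,dt=\frac{1+2\beta}{\sigma}.
\qedhere
\]
\end{proof}

In every application below, $b$ depends only on $W$.

For an input distribution $P$ and a letter $u\in\calB$, define
\begin{equation}
r_u(P)=\frac{PW(u)}{q(u)}-1,\qquad\Delta(P)=g(P)+\max_{u\in\calB}r_u(P).
\end{equation}
Since $\sum_uq(u)r_u(P)=0$, the maximum is nonnegative and vanishes only if
$PW=q$. Hence $\Delta\ge0$. If $\Delta(P)=0$, then $I(P,W)=C-g(P)=C$, so
$P\in\Pi$.

\begin{lemma}[Vertex Bound]\label{lem:vertex}
Let $V_{\min}>0$. There is a constant $a\ge0$ such that, for every input
distribution $P$, every $\epsilon\in[\eta,1-\eta]$ and $z=\Phi^{-1}(\epsilon)$,
\begin{equation}
z\sqrt{v(P)}\le z\sqrt{V_\epsilon}+a\Delta(P).
\end{equation}
\end{lemma}

\begin{proof}
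Let $d(P)$ be the distance from $v(P)$ to the interval $[V_{\min},V_{\max}]$. This
is a convex function of $P$ that vanishes on $\Pi$. The input simplex is the
union of the polytopes $\calP_u=\{P:r_u(P)\ge r_{u'}(P)\text{ for all }u'\}$, and
$\Delta$ is affine on each of them. These polytopes have finitely many vertices,
and $d=0$ at any vertex where $\Delta=0$. So for some constant $L$ we have
$d\le L\Delta$ at all vertices, and by convexity on the whole simplex.

Now let $V'$ be the point of $[V_{\min},V_{\max}]$ nearest to $v(P)$. Then
$z\sqrt{V'}\le z\sqrt{V_\epsilon}$ by the definition of $V_\epsilon$, and
$|\sqrt{v(P)}-\sqrt{V'}|\le d(P)/\sqrt{V_{\min}}$. Take
$a=L\,\Phi^{-1}(1-\eta)/\sqrt{V_{\min}}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- Fixed Error Asymptotics}\label{app:main}

It suffices to treat large $n$. For the finitely many other $n$, a small enough
$c$ forces all $M_i=0$, and \eqref{eq:code} gives $\eta\sum_iM_i\le|\calB|^n$.

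\begin{proof}[Achievability Proof of Theorem~\ref{thm:main}]
Choose $P_i\in\Pi$ with $v(P_i)=V_{\epsilon_i}$, and let
$(X^n,Y^n)\sim(P_i\times W)^n$. Then $Y^n\sim q^n$. Since $g=0$ on the support of
$P_i$, the sum $\imath(X^n;Y^n)$ has mean $nC$ and variance $nV_{\epsilon_i}$. Put
$\gamma_i=\log N_n(\epsilon_i)-K_1$ and
\[
T_i(x^n)=\begin{cases}
\{y^n:\imath(x^n;y^n)\ge\gamma_i\}&\text{if }\sum_jv(x_j)\ge nV_{\min}/2,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
By Chebyshev's inequality, $X^n$ falls in the second case with probability
$O(1/n)$. Together with \eqref{eq:down}, this gives, for large $n$,
\begin{equation}\label{eq:miss}
\bbP[Y^n\notin T_i(X^n)]\le\epsilon_i-\frac1{2\sqrt n}.
\end{equation}
For $x^n$ in the first case, change measure to $W^n_{x^n}$ and apply
\eqref{eq:exp} to $S=\imath(x^n;Y^n)$, whose variance is $\sum_jv(x_j)$:
\begin{equation}\label{eq:volume}
q^n(T_i(x^n))=\bbE\big[e^{-S}\Indic{S\ge\gamma_i}\big]
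\le e^{-\gamma_i}\,\bbE\,e^{-|S-\gamma_i|}
\le\frac{K_2}{\sqrt n\,N_n(\epsilon_i)}.
\end{equation}
Thus every union $U$ in Lemma~\ref{lem:ach} has $q^n(U)\le K_2\Sigma/\sqrt n$. If
$\Sigma\le c:=1/(2K_2)$, then \eqref{eq:miss} yields \eqref{eq:greedy}, and the
code exists.
\end{proof}

\begin{proof}[Converse Proof of Theorem~\ref{thm:main}]
Take $a$ from Lemma~\ref{lem:vertex}, let $n$ be large enough that
$s=a/\sqrt n\le\frac12$, and define $R$ by \eqref{eq:R}. Fix $x^n$, let $P$ be its
type, and let $u$ maximize $r_u(P)$. Put
\[
h(y)=\frac{\Indic{y=u}}{q(u)}-1,\qquad H=\max_{y}\frac1{q(y)}.
\]
Then $-1\le h\le H$, and the component of $R$ indexed by $u$ is the $n$-fold
product of $q(1+sh)$. Since $\log(1+t)\ge t-t^2$ for $t\ge-\frac12$, keeping only
this component gives, for $Y^n\sim W^n_{x^n}$,
\begin{equation}\label{eq:ratio}
\log\frac{W^n(Y^n|x^n)}{R(Y^n)}\le S+a^2H^2+\log|\calB|,
\qquad S=\sum_{j=1}^n\big(\imath(x_j;Y_j)-sh(Y_j)\big).
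\end{equation}
The mean of $h$ under $PW$ is $r_u(P)$, and $n\ge a\sqrt n$. So the mean of $S$ is
\[
\mu=nC-ng(P)-a\sqrt n\,r_u(P)\le nC-a\sqrt n\,\Delta(P).
\]
The sum $s\sum_jh(Y_j)$ has standard deviation at most $s\sqrt n\,H=aH$. By the
triangle inequality in $L^2$, the standard deviation $\sigma$ of $S$ is therefore
within $aH$ of $\sqrt{nv(P)}$. For $z=\Phi^{-1}(\epsilon_i)$,
Lemma~\ref{lem:vertex} now gives
\begin{equation}\label{eq:quantile}
\mu+\sigma z\le nC+\sqrt n\Big(z\sqrt{v(P)}-a\Delta(P)\Big)+aH|z|
\le\log N_n(\epsilon_i)+aH|z|.
\end{equation}
Combining \eqref{eq:up}, \eqref{eq:ratio} and \eqref{eq:quantile}, we obtain a
constant $K$ such that, for all $x^n$ and $i$,
\[
\bbP\big[W^n(Y^n|x^n)\le KN_n(\epsilon_i)R(Y^n)\big]\ge\epsilon_i+n^{-1/2}.
\]
Lemma~\ref{lem:conv} with $t_i=KN_n(\epsilon_i)$ and $\delta=n^{-1/2}$ gives
$\Sigma\le K\sqrt n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:singular} -- Symmetric Singular Channels}
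\label{app:singular}

As before we may assume that $n$ is large. Let $\alpha(y)$ be the fraction of
inputs $x$ with $W(y|x)>0$. The uniform input produces $q$, so singularity gives
$\imath(x;y)=-\log\alpha(y)$ whenever $W(y|x)>0$. By symmetry, $\alpha$ is constant
on each block, and the probability of a block is the same under every $W_x$.
Hence $-\log\alpha(Y)$ has the same law under every $W_x$ and under $q$. Its mean
is $C$ and its variance is $V=V_{\min}=V_{\max}$.

Put $S=-\sum_j\log\alpha(y_j)$. Then $S$ has the same law under $q^n$ and under
every $W^n_{x^n}$, and $W^n_{x^n}=e^Sq^n$ on the support $T(x^n)$ of $W^n_{x^n}$.

\begin{proof}[Achievability Proof of Theorem~\ref{thm:singular}]
Order the classes by increasing $\epsilon_i$. Apply Lemma~\ref{lem:ach} with the
uniform input and $T_i=T$, so that the first term of \eqref{eq:greedy} is zero.
For class $i$, the set $U$ is a union of at most $cN_n(\epsilon_i)$ supports. Put
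$\gamma=\log N_n(\epsilon_i)-K_1$. As in \eqref{eq:volume}, each support meets
$\{S\ge\gamma\}$ in a set of $q^n$-measure at most
$K_2/(\sqrt n\,N_n(\epsilon_i))$. With $c=1/K_2$, \eqref{eq:down} gives
\[
q^n(U)\le\bbP[S<\gamma]+\frac{cK_2}{\sqrt n}\le\epsilon_i.\qedhere
\]
\end{proof}

\begin{proof}[Converse Proof of Theorem~\ref{thm:singular}]
Consider the $M$ messages in classes with $\epsilon_j\le\epsilon_i$, and put
$\gamma=\log N_n(\epsilon_i)+K_1$. Split each decoding set according to whether
$S\le\gamma$. These sets are disjoint, so \eqref{eq:code}, \eqref{eq:up} and
\eqref{eq:exp} give
\[
M(1-\epsilon_i)\le M\,\bbP[S>\gamma]+\bbE_{q^n}\big[e^S\Indic{S\le\gamma}\big]
\le M\Big(1-\epsilon_i-\frac1{\sqrt n}\Big)+\frac{K_1e^\gamma}{\sqrt{nV}}.
\]
Hence $M\le K_1e^\gamma/\sqrt V$, a constant multiple of $N_n(\epsilon_i)$.
\end{proof}

\end{document}
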